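\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\Coker{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\e{\operatorname{e}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathbb{F}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\id{\operatorname{id}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\syz{\Omega}
\def\tt{\operatorname{t}}
\def\Tor{\operatorname{Tor}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title{On AB rings, tensor products and base fields}
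\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D07, 13H10, 13D02, 13D03}
\thanks{{\em Key words and phrases.} AB ring, Ext-index, Ext-bounded ring, Auslander's condition, tensor product, Koszul algebra, depth formula}
\begin{abstract}
A Gorenstein local ring is called AB when the Ext modules that vanish eventually do so beyond a uniform bound.
Huneke and Jorgensen asked whether AB rings are stable under tensor products over a field, and whether they are Ext-bounded.
We answer both questions in the negative.
In characteristic zero, the tensor square of a Gorenstein Koszul algebra is AB only if the algebra is a complete intersection.
We also construct a Gorenstein algebra of length twelve which is AB exactly when the base field is algebraic over a finite field.
It yields Gorenstein counterexamples to the conjectures of Nasseh and Yoshino on field extensions, polynomial extensions and localizations.
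\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring.
The {\em Ext-index} of $R$ is the supremum of the integers $n$ for which there are finitely generated modules $M,N$ with $\Ext_R^n(M,N)\ne0$ and $\Ext_R^{>n}(M,N)=0$.
Huneke and Jorgensen \cite{HJ} call a Gorenstein local ring of finite Ext-index an {\em AB ring}.
Over an AB ring the eventual vanishing of Ext is symmetric \cite{HJ}, the depth formula holds \cite{CJ}, and so does the Auslander--Reiten conjecture \cite{CH}, which is now known to fail for artin algebras in general \cite{OAI}.
Complete intersections are AB \cite{HJ}, as are Gorenstein rings of codimension at most four \cite{Se}.
Jorgensen and \c{S}ega \cite{JS} found the first Gorenstein rings which are not AB.

Besides the question settled in \cite{JS}, Huneke and Jorgensen \cite[Section 6]{HJ} raised the following three.
\begin{enumerate}[\rm(A)]
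\item If $R$ and $S$ are AB rings essentially of finite type over a field $k$, is $R\otimes_kS$ locally AB?
\item Is every AB ring {\em Ext-bounded}, that is, are the gaps in Ext of bounded length?
\item Is every localization of an AB ring again AB?
\end{enumerate}

\noindent
Our first result answers (A) in the negative, and shows that the failure is typical.

\begin{thm}[Corollary \ref{graded}]\label{main1}
Let $A$ be a standard graded Gorenstein algebra over a field $k$ of characteristic zero, and let $R$ be the localization of $A\otimes_kA$ at its graded maximal ideal.
\begin{enumerate}[\rm(1)]
\item If the $h$-polynomial of $A$ has a root which is not a root of unity, then $R$ is not AB.
\item If $A$ is Koszul, then $R$ is AB if and only if $A$ is a complete intersection.
\end{enumerate}
\end{thm}

\noindent
The theorem applies when $A$ has Hilbert series $1+3t+t^2$.
Such an algebra is AB, and Kimura \cite{Ki} has recently shown that it is even dominant.

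The rings in \cite{JS} are artinian.
Kimura, Lyle and Soto Levins \cite{KLS} relate the Ext-index to the depth formula in positive dimension, and this makes the formula fail over power series extensions of those rings.
Theorem \ref{main1} gives examples among normal domains:

\begin{thm}[Corollary \ref{isolated}]\label{main2}
There is a four-dimensional Gorenstein normal local domain $R$ with an isolated singularity which is not AB.
It has maximal Cohen--Macaulay modules $M,N$ such that $\Tor_{>0}^R(M,N)=0$ and $\depth(M\otimes_RN)=0$.
\end{thm}

Nasseh and Yoshino \cite{NY} conjecture that if a ring $R$ has finite Ext-index, then so do the following rings.
\begin{enumerate}
\item[(E)] $R\otimes_k\ell$, where $R$ is an algebra over a field $k$ and $\ell$ is a finitely generated field extension of $k$.
\item[(P)] The polynomial ring $R[Y]$.
\item[(L)] Every localization of $R$ at a prime ideal.
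\end{enumerate}
One algebra disposes of these conjectures, and of (B) and (C) as well.

\begin{thm}[Theorem \ref{field} and Corollary \ref{answers}]\label{main3}
For a field $k$, put
$$
S_k=k[x,y,u,v,w]/(x^2,\ y^2,\ yu,\ (y-x)v,\ uv,\ uw,\ vw,\ w^2,\ u^2-yw,\ v^2-(x+y)w).
$$
This artinian Gorenstein local ring is AB if and only if $k$ is algebraic over a finite field, and in that case it is not Ext-bounded.
Consequently, {\rm(B)} and {\rm(C)} have negative answers, and {\rm(E)}, {\rm(P)} and {\rm(L)} fail for Gorenstein local rings.
\end{thm}

\noindent
As far as we know, (A), (B), (E) and the Gorenstein case of (P) have been open.
Nasseh, Sather-Wagstaff, Takahashi and VandeBogert \cite{NSTV} disprove (L) with a fiber product which is Cohen--Macaulay but not Gorenstein.
We claim no priority for the answer to (C) as such, since a Gorenstein example built from connected sums may already be in circulation.
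Our example shows that (C) fails for a power series ring over an artinian ring.

Our exactness criterion resembles an argument of Kimura, Mifune, Otake and Takahashi \cite[Proposition 5.6 and Theorem 5.7]{KMOT}.
They obtain exact complexes over a tensor product by adding two differentials, one from each factor.
A contracting homotopy of one summand commutes with the other summand, and so the sum is exact.
This argument is used in one step of Proposition \ref{complex}; in our criterion the commutation is weakened to the invertibility of a single operator.
That operator depends on a scalar, and suitable choices of the scalar produce homology in finitely many degrees, or in sparse arithmetic progressions.

Section 2 collects the facts we need on AB rings and proves the exactness criterion.
Section 3 treats tensor squares and contains the proofs of Theorems \ref{main1} and \ref{main2}.
Section 4 is devoted to the ring $S_k$ and Theorem \ref{main3}.

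\begin{conv}
Rings are commutative and noetherian, and modules over them are finitely generated.
The letter $k$ stands for a field, and an unadorned tensor product is taken over $k$.
Over a local ring, $\syz^nM$ is the $n$th syzygy of $M$ and $P_M(t)$ is its Poincar\'e series.
\end{conv}

\section{AB rings and sums of two differentials}

In this section, we translate the AB property into a statement on Tor, and give the criterion for exactness used in both constructions.

\begin{dfn}
For $R$-modules $M$ and $N$, put
$$
\e_R(M,N)=\sup\{i\mid\Ext_R^i(M,N)\ne0\},\qquad
\tt_R(M,N)=\sup\{i\mid\Tor^R_i(M,N)\ne0\}.
$$
We say that $\Ext_R(M,N)$ has a {\em gap of length $g$} if, for some $n\ge0$, it is nonzero in degrees $n$ and $n+g+1$ and zero in all degrees between them.
Gaps in Tor are defined in the same way.
The ring $R$ is {\em Ext-bounded} if the lengths of the gaps in Ext are bounded independently of $M$ and $N$.
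\end{dfn}

\begin{rem}\label{facts}
\begin{enumerate}[(1)]
\item
The following facts are proved in \cite[Section 3]{HJ}.
If $R$ is Gorenstein local and $x$ is a regular element in its maximal ideal, then $R$ is AB if and only if $R/xR$ is AB.
Complete intersections are AB, and so are Gorenstein local rings $(R,\m)$ with $\m^3=0$.
\item
If $R$ is artinian local with Matlis duality $(-)^\vee$, then $\Ext_R^i(M,N^\vee)\cong\Tor_i^R(M,N)^\vee$.
Hence the Ext-index and Ext-boundedness of $R$ can be read off from Tor.
\end{enumerate}
\end{rem}

\begin{lem}\label{crit}
For an artinian Gorenstein local ring $R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is not AB.
\item There are modules $M,N$ with $0<\tt_R(M,N)<\infty$.
\item For every $n\ge1$, there are modules $M,N$ with $\tt_R(M,N)=n$.
\end{enumerate}
\end{lem}

\begin{proof}
Remark \ref{facts}(2) gives (3)$\Rightarrow$(1)$\Rightarrow$(2).
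Suppose that $1\le m=\tt_R(M,N)<\infty$.
As $R$ is self-injective, $M$ embeds in a free module, and the cokernel $M'$ satisfies $\tt_R(M',N)=m+1$.
If $m\ge2$, then $\tt_R(\syz M,N)=m-1$.
Thus (2) implies (3).
\end{proof}

\begin{lem}\label{shift}
Let $x$ be a regular element of a ring $Q$, and let $M,N$ be modules over $\bar Q=Q/xQ$.
If $\e_{\bar Q}(M,N)$ is an integer $n$, then $\e_Q(M,N)=n+1$.
The same holds for $\tt$ in place of $\e$.
\end{lem}

\begin{proof}
Consider the spectral sequence $\Ext_{\bar Q}^i(M,\Ext_Q^j(\bar Q,N))\Rightarrow\Ext_Q^{i+j}(M,N)$.
The module $\Ext_Q^j(\bar Q,N)$ is $N$ for $j=0,1$ and is zero otherwise.
So nothing lies in total degree above $n+1$, and the nonzero term at $(n,1)$ survives.
The proof for Tor is the same.
\end{proof}

The next lemma is an elementary case of homological perturbation.

\begin{lem}\label{perturb}
Let $(G,a)$ be a complex of vector spaces with a homotopy $g$ such that $ag+ga=\id$.
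Let $b$ be a map of degree $-1$ with $(a+b)^2=0$.
If $\id+bg$ is bijective, then the complex $(G,a+b)$ is acyclic.
\end{lem}

\begin{proof}
The hypotheses give $ab+b^2=-ba$, and therefore
$$
(a+b)(\id+bg)=a+b-bag=a+bga=(\id+bg)a.
$$
Thus $\id+bg$ is an isomorphism from the contractible complex $(G,a)$ to $(G,a+b)$.
\end{proof}

\begin{rem}
In \cite[Proposition 5.6]{KMOT}, one has $b^2=0$, and $g$ commutes with $b$ up to sign because they act on different tensor factors.
Then $(bg)^2=0$, so the bijectivity is automatic.
Below, the operator $bg$ will also have nonzero eigenvalues.
\end{rem}

\section{Tensor squares of graded Gorenstein algebras}

In this section, we study the graphs of the scaling automorphisms of a graded algebra as modules over its tensor square.
Two such graphs are Tor-independent for almost every scalar, while the roots of the Hilbert series create one further nonzero Tor.

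Let $A=\bigoplus_{i=0}^sA_i$ be a finite-dimensional graded $k$-algebra with $A_0=k$, and let $H_A(t)$ be its Hilbert series.
The ring $R=A\otimes A$ is artinian local.
For $q\in k^\times$, let $\sigma_q$ be the automorphism of $A$ acting as $q^i$ on $A_i$.
Denote by $\Delta_q$ the cyclic $R$-module $A$ with the action $(c\otimes c')m=c\,\sigma_q(c')\,m$.

The following is a form of the known fact that an automorphism acts trivially on the Hochschild homology twisted by it; see \cite{HK}.

\begin{prop}\label{indep}
If $q$ is not a root of unity, then $\Delta_1\otimes_R\Delta_q\cong k$ and $\Tor_{>0}^R(\Delta_1,\Delta_q)=0$.
\end{prop}

\begin{proof}
Tensoring the bar resolution of $\Delta_1$ with $\Delta_q$, we get a complex with terms $G_n=A^{\otimes(n+1)}$ for $n\ge0$ and differential $a+b$, where for $n\ge1$
\begin{align*}
a(c_0\otimes\cdots\otimes c_n)&=\sum_{i=0}^{n-1}(-1)^i\,c_0\otimes\cdots\otimes c_ic_{i+1}\otimes\cdots\otimes c_n,\\
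b(c_0\otimes\cdots\otimes c_n)&=(-1)^n\,\sigma_q(c_n)c_0\otimes c_1\otimes\cdots\otimes c_{n-1}.
\end{align*}
The complex $(G,a)$ is the augmented bar complex, and $g(c_0\otimes\cdots\otimes c_n)=1\otimes c_0\otimes\cdots\otimes c_n$ satisfies $ag+ga=\id$.
The operator $r=-bg$ on $G_n$ is the twisted rotation
$$
r(c_0\otimes\cdots\otimes c_n)=(-1)^n\,\sigma_q(c_n)\otimes c_0\otimes\cdots\otimes c_{n-1}.
$$
All these maps preserve the internal degree.
On the part of $G_n$ of internal degree $j$, we have $r^{n+1}=q^j\id$, and so
$$
(\id-r)(\id+r+\cdots+r^n)=(1-q^j)\id.
$$
Hence $\id+bg=\id-r$ is bijective there when $j>0$.
By Lemma \ref{perturb}, the complex $(G,a+b)$ is acyclic in positive internal degrees.
In internal degree zero it is $\cdots\xrightarrow{0}k\xrightarrow{1}k\xrightarrow{0}k$, whose homology is $k$ in degree zero.
\end{proof}

\begin{thm}\label{square}
Let $A$ be as above, and assume that it is Gorenstein.
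If $H_A(t)$ has a root $q$ in an algebraic closure of $k$ which is not a root of unity, then $R=A\otimes A$ is not AB.
\end{thm}

\begin{proof}
The ring $R$ is Gorenstein.
We may assume $A_s\ne0$, so that $A_s=k\theta$ is the socle of $A$.
Let $\tau:A\to k$ take the coefficient of $\theta$.
The form $(c,c')\mapsto\tau(cc')$ is nondegenerate.
Choose a homogeneous basis $\{e_i\}$ of $A$, and let $\{e_i^*\}$ be the dual basis.
It is homogeneous, and $e_ie_i^*=\theta$ for each $i$.
Put
$$
\omega=\sum_ie_i\otimes e_i^*\in R,\qquad M=R/\omega R.
$$
The linear isomorphism $R\to\operatorname{End}_k(A)$ sending $c\otimes c'$ to $c\,\tau(c'\,\cdot\,)$ takes both $(c\otimes1)\omega$ and $(1\otimes c)\omega$ to multiplication by $c$.
Hence $c\mapsto(c\otimes1)\omega$ is an injective $R$-homomorphism $\Delta_1\to R$, and we have an exact sequence
$$
0\to\Delta_1\to R\to M\to0.
$$

Suppose first that $q\in k$; note that $q\ne0$.
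The induced map $\Delta_1\otimes_R\Delta_q\to\Delta_q$ sends the generator $1\otimes1$ to
$$
\sum_ie_i\,\sigma_q(e_i^*)=\sum_iq^{\deg e_i^*}\,\theta=H_A(q)\,\theta=0.
$$
Proposition \ref{indep} now gives $\Tor_1^R(M,\Delta_q)\cong k$ and $\Tor_{>1}^R(M,\Delta_q)=0$.

In general, put $\ell=k(q)$ and form $\Delta_q$ over $R\otimes\ell$.
It is a finitely generated $R$-module, and $\Tor^R_i(M,\Delta_q)\cong\Tor_i^{R\otimes\ell}(M\otimes\ell,\Delta_q)$ by flatness.
So $\tt_R(M,\Delta_q)=1$ in either case, and Lemma \ref{crit} applies.
\end{proof}

Recall that the {\em $h$-polynomial} of a standard graded algebra $A$ of dimension $d$ is $h(t)=(1-t)^dH_A(t)$.

\begin{cor}\label{graded}
Let $A$ be a standard graded Gorenstein algebra over a field $k$ of characteristic zero, and let $R$ be the localization of $A\otimes A$ at its graded maximal ideal.
\begin{enumerate}[\rm(1)]
\item If the $h$-polynomial of $A$ has a root which is not a root of unity, then $R$ is not AB.
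\item If $A$ is Koszul, then $R$ is AB if and only if $A$ is a complete intersection.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\bar A$ be the quotient of $A$ by a linear system of parameters.
It is Gorenstein with Hilbert series $h(t)$, and $\bar A\otimes\bar A$ is the quotient of $R$ by a regular sequence.
The assertion follows from Theorem \ref{square} and Remark \ref{facts}(1).

(2) If $A$ is a complete intersection, then so is $R$, and $R$ is AB.
Conversely, let $R$ be AB.
By (1), all the roots of $h(t)$ lie on the unit circle.
Since $A$ is Koszul, the Poincar\'e series of $k$ over $A$ is $1/H_A(-t)=(1+t)^d/h(-t)$.
Hence the Betti numbers of $k$ are bounded by a polynomial.
By a theorem of Gulliksen \cite{Gu}, this forces $A$ to be a complete intersection.
\end{proof}

\begin{eg}\label{small}
Let $k$ have characteristic zero.
The roots of $1+3t+t^2$ are real and different from $\pm1$.
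\begin{enumerate}[(1)]
\item
The algebra
$$
A=k[x_1,x_2,x_3]/(x_1x_2,\ x_1x_3,\ x_2x_3,\ x_1^2-x_2^2,\ x_1^2-x_3^2)
$$
is Gorenstein with Hilbert series $1+3t+t^2$.
It is AB by Remark \ref{facts}(1), whereas the local ring $A\otimes A$ is not.
Thus question (A) has a negative answer, even for artinian local $k$-algebras with residue field $k$.
\item
The Stanley--Reisner ring of a pentagon is Gorenstein with $h$-polynomial $1+3t+t^2$.
Hence the Stanley--Reisner ring of the join of two pentagons is not AB at its graded maximal ideal.
\end{enumerate}
\end{eg}

The ring in the next result is the cone over a Calabi--Yau threefold studied in \cite{Ka}.
The passage from the Ext-index to the depth formula is in the spirit of \cite{KLS}.

\begin{cor}\label{isolated}
There is a four-dimensional Gorenstein normal local domain $R$ with an isolated singularity, essentially of finite type over $\mathbb C$, which is not AB.
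It has maximal Cohen--Macaulay modules $M,N$ such that $\Tor_{>0}^R(M,N)=0$ and $\depth(M\otimes_RN)=0$.
\end{cor}

\begin{proof}
Let $P$ be the coordinate ring of $\mathbb P^9_{\mathbb C}$, and let $I$ be the Pl\"ucker ideal of $\operatorname{Gr}(2,5)$.
Then $A=P/I$ is Gorenstein of dimension $7$ with $h$-polynomial $1+3t+t^2$.
By Kleiman's transversality theorem \cite{Kl}, the scheme defined by $I+\gamma I$ is smooth of dimension three for a general $\gamma\in\operatorname{GL}_{10}(\mathbb C)$.
Let $R$ be the localization of $P/(I+\gamma I)$ at its graded maximal ideal.
It has dimension four and an isolated singularity.

The ring $P/(I+\gamma I)$ is the quotient of $P/I\otimes P/\gamma I\cong A\otimes A$ by ten linear forms.
As $A\otimes A$ is Gorenstein of dimension $14$, these forms are a regular sequence.
So $R$ is Gorenstein, and it is a normal domain by Serre's criterion.
It is not AB by Corollary \ref{graded}(1) and Remark \ref{facts}(1).

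The quotient $\bar R$ of $R$ by a system of parameters is not AB either.
Lemma \ref{crit} provides $\bar R$-modules $\bar M,\bar N$ with $\tt_{\bar R}(\bar M,\bar N)=4$, and Lemma \ref{shift} gives $\tt_R(\bar M,\bar N)=8$.
The syzygies $M=\syz^4\bar M$ and $N=\syz^4\bar N$, taken over $R$, are maximal Cohen--Macaulay and satisfy $\Tor_{>0}^R(M,N)=0$.
Finally, $\Tor_1^R(M,\syz^3\bar N)\cong\Tor_8^R(\bar M,\bar N)$ is a nonzero module of finite length which embeds in $M\otimes_RN$.
\end{proof}

\section{A ring whose AB property depends on the base field}

In this section, we study the algebra
$$
S=S_k=k[x,y,u,v,w]/(x^2,\ y^2,\ yu,\ (y-x)v,\ uv,\ uw,\ vw,\ w^2,\ u^2-yw,\ v^2-(x+y)w).
$$
This ring and the matrices below are modeled on those of Gasharov and Peeva \cite{GP} and of Jorgensen and \c{S}ega \cite{JS}.
In those papers, the scalar that twists the resolution is a structure constant of the ring.
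Here the ring has no parameter.
The scalar enters through a family of complexes over the tensor product
$$
C=k[x]/(x^2)\otimes k[y]/(y^2),
$$
and so it can be varied freely while the ring stays fixed.

\begin{lem}\label{structure}
\begin{enumerate}[\rm(1)]
\item As a $C$-module, $S=C\oplus Cu\oplus Cv\oplus Cw$, where $Cu\cong C/(y)$, $Cv\cong C/(y-x)$ and $Cw\cong C$.
\item The ring $S$ is Gorenstein local with Hilbert series $1+5t+5t^2+t^3$.
\item One has $(0:_Sx)=xS\cong S/xS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S'$ be the direct sum of $C$, $C/(y)$, $C/(y-x)$ and $C$, with generators named $1,u,v,w$.
Define a commutative $C$-bilinear product with unit $1$ by
$$
u^2=yw,\qquad v^2=(x+y)w,\qquad uv=uw=vw=w^2=0.
$$
It is well-defined because $y^2=0=(y-x)(x+y)$ in $C$.
It is associative because any product of three of $u,v,w$ is zero.
The natural surjection $S\to S'$ is bijective, since $1,u,v,w$ generate $S$ over $C$ and satisfy $yu=0=(y-x)v$.

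(2) By (1), the ring $S$ has the homogeneous basis
$$
1;\qquad x,\ y,\ u,\ v,\ w;\qquad yw,\ xw,\ xu,\ xv,\ xy;\qquad xyw.
$$
The product of the $i$th listed element of degree one and the $j$th listed element of degree two is $xyw$ if $i=j$, and is zero otherwise.
Hence the socle is spanned by $xyw$.

(3) Each summand in (1) is free over $k[x]/(x^2)$, so $(0:_Sx)=xS$, and $xS\cong S/(0:_Sx)=S/xS$.
\end{proof}

Let $N=N_k$ be the ring $k[x]/(x^2)$, regarded as an $S$-module through the homomorphism sending $x,u,v$ to $x$ and $y,w$ to zero.

\begin{prop}\label{complex}
Let $\lambda\in k$ satisfy $\lambda(\lambda^2-1)\ne0$.
Put $\rho=\lambda^2/(\lambda^2-1)$ and
$$
Z=\{2j\mid j\in\ZZ,\ \rho^j=1\}\cup\{2j+1\mid j\in\ZZ,\ \rho^j=(1+\lambda)/\lambda\}.
$$
Then there is an acyclic complex $X$ of free $S$-modules of rank two such that $\H_n(X\otimes_SN)\ne0$ if and only if $n\in Z$ or $n+1\in Z$.
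\end{prop}

\begin{proof}
For $n\in\ZZ$, put $\lambda_n=(-1)^n\lambda$ and $z_n=\lambda_nx+y$.
Then
$$
z_nz_{n+1}=0,\qquad z_nu=\lambda_nxu,\qquad z_nv=(1+\lambda_n)xv.
$$
Define nonzero scalars $\alpha_n,\beta_n$ for all $n\in\ZZ$ by
$$
\alpha_0=\lambda,\qquad\beta_0=1,\qquad\alpha_{n+1}=\lambda_n\alpha_n,\qquad\beta_{n+1}=-\beta_n/(1+\lambda_n).
$$
Set $X_n=S^{\oplus2}$ and
$$
d_n=\begin{pmatrix}x&\alpha_nu\\ \beta_nv&z_n\end{pmatrix}:X_n\to X_{n-1}.
$$
Using $x^2=uv=z_nz_{n+1}=0$, we obtain
$$
d_nd_{n+1}=\begin{pmatrix}0&(\alpha_{n+1}-\lambda_n\alpha_n)xu\\(\beta_n+(1+\lambda_n)\beta_{n+1})xv&0\end{pmatrix}=0.
$$

We show that $X$ is acyclic.
The ideals $S\supseteq(u,v,w)\supseteq(w)\supseteq0$ have successive quotients $C$, $C/(y)\oplus C/(y-x)$ and $C$, on which $u$ and $v$ act as zero.
It suffices to prove that $X\otimes_SL$ is acyclic when $L$ is $C$, $C/(y)$ or $C/(y-x)$.
This complex is the direct sum of two complexes with all terms $L$, one with differentials $x$ and the other with differentials $z_n$.
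The first is acyclic as $L$ is free over $k[x]/(x^2)$.

Consider the second.
On $C/(y)$ and $C/(y-x)$, the element $z_n$ acts as $\lambda_nx$ and $(1+\lambda_n)x$ respectively.
These are nonzero multiples of $x$, so the complex is acyclic.
For $L=C$, let $\partial$ be the $k[y]$-linear endomorphism of $C$ with $\partial(1)=0$ and $\partial(x)=1$; it satisfies $x\partial+\partial x=\id$.
Apply Lemma \ref{perturb} with $a=\lambda_nx$ and $b=y$ in degree $n$, and with $g=\lambda_n^{-1}\partial$ from degree $n-1$ to degree $n$.
As $\partial$ commutes with $y$, we have $(bg)^2=0$, and the complex is again acyclic.

The differentials of $X\otimes_SN$ are $xD_n$, where
$$
D_n=\begin{pmatrix}1&\alpha_n\\ \beta_n&\lambda_n\end{pmatrix}.
$$
Hence $\H_n(X\otimes_SN)\cong\Ker D_n\oplus\Coker D_{n+1}$ as vector spaces, with the matrices acting on $k^2$.
The recursion gives $\alpha_{2j}\beta_{2j}=\lambda\rho^j$ and $\alpha_{2j+1}\beta_{2j+1}=-\lambda^2\rho^j/(1+\lambda)$.
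Therefore
$$
\det D_{2j}=\lambda(1-\rho^j),\qquad\det D_{2j+1}=-\lambda\Bigl(1-\frac{\lambda}{1+\lambda}\,\rho^j\Bigr),
$$
and $D_n$ is singular exactly when $n\in Z$.
\end{proof}

To control all pairs of $S$-modules, we use the main theorem of Henriques and \c{S}ega \cite{HS}.

\begin{thm}[Henriques--\c{S}ega]\label{HS}
Let $(R,\m)$ be a Gorenstein local ring with $\m^4=0$ and embedding dimension $e\ge3$.
Suppose that there is a nonzero $x\in\m$ with $(0:_Rx)\cong R/xR$.
Then $(1-et+et^2-t^3)P_M(t)$ is a polynomial for every $R$-module $M$.
\end{thm}

The comparison of Poincar\'e series in the next proof follows \cite{Se}, and the finiteness argument goes back to \cite{Al}.

\begin{prop}\label{finite}
If $k$ is algebraic over a finite field, then $S_k$ is AB.
\end{prop}

\begin{proof}
Let $M,L$ be $S$-modules with $\Tor^S_{\gg0}(M,L)=0$.
By Lemma \ref{crit}, it is enough to prove $\Tor^S_{>0}(M,L)=0$.

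Put $h=1-5t+5t^2-t^3=(1-t)(1-4t+t^2)$.
By Lemma \ref{structure} and Theorem \ref{HS}, the series $f=hP_M$ and $f'=hP_L$ are polynomials.
The tensor product of the minimal free resolutions of $M$ and $L$ is a minimal complex which is exact in high degrees.
So a truncation of it is the minimal free resolution of a module $T$, and $P_MP_L-t^nP_T$ is a polynomial for some $n$.
Applying Theorem \ref{HS} to $T$, we see that $hP_MP_L=ff'/h$ is a polynomial.
As $1-4t+t^2$ is irreducible over $\mathbb Q$, it divides $f$ or $f'$.
By symmetry, we may assume that it divides $f$.
Then $(1-t)P_M$ is a polynomial, and $M$ has bounded Betti numbers.

A presentation matrix of $M$ has entries in $S_F$ for some finite subfield $F$ of $k$.
Thus $M\cong M_0\otimes_Fk$ for an $S_F$-module $M_0$, which has the same Betti numbers as $M$.
The syzygies of $M_0$ have bounded length, and the finite ring $S_F$ has only finitely many modules of a given length up to isomorphism.
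Hence $\syz^iM\cong\syz^{i+m}M$ for some $i\ge0$ and $m\ge1$.
Since $S$ is self-injective, $\syz$ is an autoequivalence of its stable module category.
So $M$ and $\syz^mM$ are isomorphic up to free summands.
It follows that $\Tor_j^S(M,L)\cong\Tor^S_{j+m}(M,L)$ for all $j\ge1$, and all these modules vanish.
\end{proof}

\begin{thm}\label{field}
The ring $S_k$ is AB if and only if $k$ is algebraic over a finite field.
When this is the case, $S_k$ is not Ext-bounded.
\end{thm}

\begin{proof}
For a complex $X$ as in Proposition \ref{complex}, the truncation $X_{\ge-1}$ is a free resolution of $M=\Coker d_0$.
Hence
\begin{equation}\label{tor}
\Tor_i^S(M,N)\cong\H_{i-1}(X\otimes_SN)\qquad\text{for all }i\ge1.
\end{equation}

Suppose that $k$ is not algebraic over a finite field.
Take $\lambda=2$ in characteristic zero, and take $\lambda$ transcendental over the prime field otherwise.
Then $\rho$ is not a root of unity, so $Z$ contains $0$ and at most one other integer.
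By \eqref{tor}, we have $0<\tt_S(M,N)<\infty$, and $S$ is not AB by Lemma \ref{crit}.

Suppose now that $k$ is algebraic over a finite field.
Then $S$ is AB by Proposition \ref{finite}.
As $\lambda$ runs through the elements of an algebraic closure of $k$ with $\lambda(\lambda^2-1)\ne0$, the element $\rho$ takes infinitely many values.
They are all roots of unity, so their orders are unbounded.
Fix $\lambda$, let $m$ be the order of $\rho$, and construct $X$ over $S_\ell$ for $\ell=k(\lambda)$.
Since $\ell$ is finite over $k$, the complex $X$ is an acyclic complex of finitely generated free $S_k$-modules.
Moreover, $X\otimes_{S_k}N_k\cong X\otimes_{S_\ell}N_\ell$.

The set $Z$ is the union of one or two residue classes modulo $2m$.
By \eqref{tor}, applied over $S_k$, the integers $i\ge1$ with $\Tor_i^{S_k}(M,N_k)\ne0$ are the positive members of a nonempty union of at most four such classes.
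So $\Tor^{S_k}(M,N_k)$ has a gap of length at least $(2m-4)/4$.
As $m$ is unbounded, Remark \ref{facts}(2) shows that $S_k$ is not Ext-bounded.
\end{proof}

\begin{cor}\label{answers}
Let $k=\F_p$, $S=S_k$ and $R=S[\![t]\!]$.
Then $S$ and $R$ are AB rings, and the following hold.
\begin{enumerate}[\rm(1)]
\item The ring $S$ is not Ext-bounded. Thus {\rm(B)} has a negative answer.
\item The ring $S\otimes_kk(t)$ is not AB. Thus {\rm(E)} fails, and {\rm(A)} has a negative answer in characteristic $p$ as well.
\item The localization of $R$ at its minimal prime is not AB. Thus {\rm(C)} has a negative answer, and {\rm(L)} fails.
\item The polynomial ring $R[Y]$ has infinite Ext-index. Thus {\rm(P)} fails.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{field} shows that $S$ is AB, and gives (1) and (2).
As $R/tR=S$, the ring $R$ is AB by Remark \ref{facts}(1).
Put $K=k(\!(t)\!)$.
The localization of $R$ at its minimal prime is $R[1/t]\cong S_K$, which is not AB by Theorem \ref{field}.
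This proves (3).
Finally, $tY-1$ is a regular element of $R[Y]$ with $R[Y]/(tY-1)\cong S_K$.
Since $S_K$ has infinite Ext-index, so does $R[Y]$ by Lemma \ref{shift}.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item
The embedding dimension five in Theorem \ref{field} is the smallest possible, because Gorenstein local rings of codimension at most four are AB whatever the residue field is \cite{Se}.
\item
The AB property does not ascend along flat local homomorphisms with AB closed fiber.
In Example \ref{small}(1), the map $A\to A\otimes A$ is finite and free with closed fiber $A$.
In Corollary \ref{answers}(2), the closed fiber is a field.
\end{enumerate}
\end{rem}

Our answers to (B) and (E) use positive characteristic, and Corollary \ref{graded}(2) uses the Koszul property.
We do not know whether these restrictions can be removed.

\begin{ques}
(1) Is there an AB ring containing $\mathbb Q$ which is not Ext-bounded?\quad
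(2) Let $A$ be a finite-dimensional local $k$-algebra with residue field $k$ of characteristic zero. If $A\otimes A$ is AB, must $A$ be a complete intersection?
\end{ques}

\end{document}
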